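\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathscr{F}}
\newcommand{\St}{\operatorname{St}}
\title{Reconstructing Polytopes by Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We give a short, elementary proof of Hinman's theorem that the incidences between the edges and polygons of a 4-polytope determine its face poset. The proof is a parity argument in the graph of the polytope and uses no topology.

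    The argument recovers the vertices from the edges and polygons in every dimension $d \geq 3$. It therefore also proves Gr\"unbaum's reconstruction theorem for $d \geq 5$, and it settles a second problem of Gr\"unbaum, on $(d-3)$- and $(d-2)$-faces.
\end{abstract}

\section{Introduction}
A reconstruction problem asks whether some part of the face poset of a polytope determines the whole. In this paper, the given part is what remains after the vertices and the facets have been erased.

The first result in the subject is Whitney's theorem of 1932, by which the graph of a 3-polytope determines its facets \cite{whitney32}. In 1967, Gr\"unbaum showed that the faces of dimensions $0,\ldots,d-2$ determine a $d$-polytope, and that for $d \geq 5$ one can do without the vertices \cite[pp.~228, 234]{grunbaum03}. He left two questions unanswered \cite[p.~234]{grunbaum03}; see also \cite{hinman25}. Here and below, a \emph{polygon} of a polytope is a 2-face.

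\begin{problem}[Gr\"unbaum]
    \label{first-problem}
    Do the edge-polygon incidences of a 4-polytope determine its face poset?
\end{problem}

\begin{problem}[Gr\"unbaum]
    \label{second-problem}
    For $d \geq 5$, do the incidences between the $(d-3)$- and $(d-2)$-faces of a $d$-polytope determine which of these faces make up each facet?
\end{problem}

In 2025, Hinman answered Problem \ref{first-problem} affirmatively \cite[Theorem 3.3]{hinman25}. His proof, the only earlier one we know, identifies the boundaries of facets among the 2-pseudomanifolds in a CW 3-sphere. It removes the singularities of such a pseudomanifold by surgery, deduces orientability from the embedding in $S^3$, and applies Alexander duality. Hinman lists Problem \ref{second-problem} as open \cite[Problem 5.2]{hinman25}.

We answer both problems by recovering the vertices first (Theorem \ref{vertices}). Suppose that $P$ and $Q$ have the same edge-polygon incidences. Color the edges at one vertex of $P$ red and all other edges blue, and look at this coloring in $Q$. Every cycle of $Q$ has an even number of red edges, and the blue edges of $Q$ form a connected graph. Hence a red edge cannot meet blue edges at both of its ends, and an end that meets none is the vertex we want. The two properties of the coloring both come from the observation behind the simplex method: a vertex that is not lowest has a lower neighbor.

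Polarity then recovers the facets (Corollary \ref{facets}), so one argument proves Hinman's theorem for $d=4$ and Gr\"unbaum's for $d \geq 5$ (Theorem \ref{main}). We use convexity, and so we treat only polytopes, whereas Hinman's intermediate lemmas apply to strongly regular CW 3-spheres.

Several ingredients are classical. Lemma \ref{halfspace} comes from the usual proof of Balinski's theorem \cite{balinski61}. Lemma \ref{cycles}, that polygons generate the cycle space, is folklore; Pineda-Villavicencio proves it by shelling \cite{pineda22}, and we include the shorter standard argument with a linear function. Lemma \ref{linked} is a standard connectivity property, whose dual appears in Hinman's non-separation condition \cite[Lemma 3.1]{hinman25}. Recognizing the edges at a vertex by the connectivity of the remaining edges is an idea from proofs of Whitney's theorem on cycle-preserving maps; see Kelmans \cite{kelmans80}. In a related direction, Carmesin uses the edge-face incidences of a 2-complex in 3-space to encode the cycle matroid of its dual graph \cite{carmesin17}. Our contribution is the deduction of the reconstruction theorems from these elementary facts.

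Section \ref{s:preliminaries} fixes notation, and Section \ref{s:reconstruct} proves the reconstruction theorems. The last two sections are not needed for that proof. They complete Hinman's classification of the collections of skeleta that determine a polytope: Section \ref{s:examples} gives a brief verification of his counterexamples, and Section \ref{s:classification} combines them with Theorem \ref{main}.

\section{Preliminaries}
\label{s:preliminaries}
All polytopes are convex. Ziegler's book \cite{ziegler95} covers the background we need, and Bayer \cite{bayer18} surveys reconstruction problems.

\subsection{Polytopes and skeleta}
\begin{definition}
    We write $\F(P)$ for the face poset of a polytope $P$. The \emph{$(a,b)$-skeleton} $\F_a^b(P)$ is the subposet of faces $G$ with $a \leq \dim G \leq b$.
\end{definition}

\begin{definition}
    The \emph{star} $\St(v)$ of a vertex $v$ is the set of edges containing $v$. A face \emph{avoids} $v$ if it does not contain $v$.
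\end{definition}

We take the following textbook facts for granted \cite[Sections 2.1--2.3 and 3.2]{ziegler95}.
\begin{enumerate}[label=(F\arabic*)]
    \item \label{f:poset} The poset $\F(P)$ is graded by dimension, and each proper face is the intersection of the facets containing it. Reversing $\F(P)$ gives the face poset of the polar polytope $P^*$.
    \item \label{f:figure} If a hyperplane $H$ strictly separates a vertex $w$ from the other vertices of $P$, then the vertices and edges of the \emph{vertex figure} $P \cap H$ are the intersections of $H$ with the edges and polygons of $P$ containing $w$.
    \item \label{f:descent} If heights are measured by a linear function taking distinct values on the vertices of $P$, then every vertex but the lowest has a lower neighbor, and every vertex but the highest has a higher neighbor.
\end{enumerate}
By \ref{f:poset}, an isomorphism between two $(a,b)$-skeleta preserves dimension.

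\subsection{Connectivity}
\begin{lemma}
    \label{halfspace}
    The vertices of a polytope that lie in an open half-space induce a connected subgraph of its graph, provided there are any.
\end{lemma}

\begin{proof}
    Shrink and tilt the half-space slightly, keeping the same vertices inside, so that it has the form $\{\ell < c\}$ with $\ell$ injective on the vertices. By \ref{f:descent}, each vertex inside has a descending path to the lowest vertex, and this path stays inside.
\end{proof}

In particular, the graph of $P^*$, which is the facet-ridge graph of $P$, is connected. So is its subgraph induced by the facets avoiding a vertex $v$ of $P$. Indeed, these facets correspond to the vertices of $P^*$ that lie strictly on one side of the facet dual to $v$.

\section{Reconstructing a polytope from edges and polygons}
\label{s:reconstruct}
We need one lemma for each of the two polytopes being compared. Sets of edges are added modulo 2, and a set of edges is \emph{even} if it contains an even number of edges at every vertex. For example, cycles are even.

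\begin{lemma}
    \label{cycles}
    In a polytope $Q$ of dimension at least 2, every even set of edges is a sum of boundaries of polygons.
\end{lemma}

\begin{proof}
    Measure heights by a linear function $\ell$ that is injective on the vertices. Let $Z$ be a nonempty even set. We induct on the highest vertex $w$ that $Z$ meets. The edges of $Z$ at $w$ all descend from $w$, and we can group them in pairs.

    Apply Lemma \ref{halfspace} to the vertex figure at $w$ and the half-space $\{\ell < \ell(w)\}$. By \ref{f:figure}, each pair is joined by a sequence of edges descending from $w$, in which consecutive edges lie in a common polygon. By \ref{f:descent}, $w$ is the highest vertex of each of these polygons. Adding their boundaries to $Z$, for all the pairs, cancels the edges of $Z$ at $w$ and leaves an even set lying strictly below $w$.
\end{proof}

\begin{lemma}
    \label{linked}
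    Let $v$ be a vertex of a polytope $P$ of dimension at least 3. Any two edges avoiding $v$ are joined by a chain of polygons avoiding $v$, in which consecutive polygons share an edge.
\end{lemma}

\begin{proof}
    Call a face \emph{linked} if any two of its edges are joined by such a chain. A polygon avoiding $v$ is linked. By induction, so is any face $F$ of higher dimension avoiding $v$: its facets are linked and cover its edges, adjacent facets share an edge, and its facet-ridge graph is connected.

    The same reasoning applies to the facets of $P$ avoiding $v$. They are linked, they cover the edges avoiding $v$ by \ref{f:poset}, and they induce a connected subgraph of the facet-ridge graph.
\end{proof}

\begin{theorem}
    \label{vertices}
    If $P$ and $Q$ are polytopes of dimension at least 3, then every isomorphism $\varphi:\F_1^2(P) \to \F_1^2(Q)$ extends to an isomorphism $\F_0^2(P) \to \F_0^2(Q)$.
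\end{theorem}

\begin{proof}
    Fix a vertex $v$ of $P$. Color the edges in $\varphi(\St(v))$ red and the other edges of $Q$ blue.
    \begin{itemize}
        \item Each polygon of $P$ has zero or two edges at $v$, so each polygon of $Q$ has zero or two red edges. By Lemma \ref{cycles}, \emph{every cycle of $Q$ has an even number of red edges}.
        \item The polygons avoiding $v$ map to polygons whose edges are all blue. By Lemma \ref{linked}, \emph{the blue edges form a connected graph}.
    \end{itemize}
    Choose a red edge. If both of its ends met blue edges, a blue path between them would complete a cycle with exactly one red edge. So one end $u$ meets only red edges; that is, $\St(u) \subseteq \varphi(\St(v))$.

    The same argument for $\varphi^{-1}$ and $u$ gives a vertex $v'$ of $P$ with
    \[
        \varphi(\St(v')) \subseteq \St(u) \subseteq \varphi(\St(v)).
    \]
    A star has at least two edges, while the stars of distinct vertices share at most one. Hence $v'=v$ and $\varphi(\St(v)) = \St(u)$.

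    Thus $\varphi$ carries stars to stars, and by symmetry so does $\varphi^{-1}$. Setting $\varphi(v):=u$ gives a bijection of vertices that preserves vertex-edge incidence in both directions. It also preserves vertex-polygon incidence, since a vertex lies in a polygon exactly when it lies in one of the polygon's edges.
\end{proof}

Applied to $P^*$ and $Q^*$, Theorem \ref{vertices} answers Problem \ref{second-problem}.

\begin{corollary}
    \label{facets}
    If $P$ and $Q$ are $d$-polytopes with $d \geq 3$, then every isomorphism $\F_{d-3}^{d-2}(P) \to \F_{d-3}^{d-2}(Q)$ extends to an isomorphism $\F_{d-3}^{d-1}(P) \to \F_{d-3}^{d-1}(Q)$.
\end{corollary}

The main theorem follows. Its case $d=4$ is Hinman's answer to Problem \ref{first-problem}, and its cases $d \geq 5$ are Gr\"unbaum's.

\begin{theorem}
    \label{main}
    If $P$ and $Q$ are $d$-polytopes with $d \geq 4$, then every isomorphism $\varphi:\F_1^{d-2}(P) \to \F_1^{d-2}(Q)$ extends to an isomorphism $\F(P) \to \F(Q)$.
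\end{theorem}

\begin{proof}
    Extend $\varphi$ to the vertices by Theorem \ref{vertices} and to the facets by Corollary \ref{facets}, and put $\varphi(\emptyset):=\emptyset$ and $\varphi(P):=Q$. This bijection and its inverse preserve the incidences between faces of consecutive dimensions. By \ref{f:poset}, these incidences generate the partial order.
\end{proof}

\section{The two outer skeleta do not suffice}
\label{s:examples}
The polytopes in this section are Hinman's \cite[Section 4]{hinman25}, in slightly different coordinates. We describe both by one formula, so that their skeleta can be compared directly.

Fix $d \geq 3$, and let $K := \operatorname{conv}\{\pm e_1,\ldots,\pm e_{d-1}\} \subset \mathbb{R}^{d-1}$ be the cross-polytope. For $j=1,2$, put
\[
    h_j(x) := 1-x_1+\tfrac12\min(x_j,0), \qquad P_j := \{(x,t) : x \in K,\ 0 \leq t \leq h_j(x)\}.
\]
The function $h_j$ is concave, zero at $e_1$, and positive at the other vertices of $K$. So it is positive on $K \setminus \{e_1\}$, and $P_j$ is a $d$-polytope.

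The regions of $K$ on which $h_j$ is affine are the two halves $K_j^+,K_j^-$ cut out by the hyperplane $x_j=0$. Each proper face of $K$ lies in one half, because it does not contain both $e_j$ and $-e_j$. Hence the faces of the halves are the proper faces of $K$, the halves themselves, and $K_j^0 := K_j^+ \cap K_j^-$, which has dimension $d-2$.

A linear function with negative, positive, or zero coefficient of $t$ is maximized on the bottom, top, or side of $P_j$, respectively. The nonempty proper faces of $P_j$ are therefore of three kinds:
\begin{itemize}
    \item a \emph{bottom} face $G \times \{0\}$ over each nonempty face $G$ of $K$;
    \item a \emph{top} face, the graph of $h_j|_G$, over each nonempty face $G$ of $K_j^+$ or $K_j^-$;
    \item a \emph{side} face $P_j \cap (G \times \mathbb{R})$ over each nonempty proper face $G$ of $K$.
\end{itemize}
The three faces over $e_1$ coincide in the vertex $(e_1,0)$, which lies in a face over $G$ exactly when $e_1 \in G$. Apart from this vertex, the listed faces are distinct and obey the following rules. Bottom and top faces have dimension $\dim G$, and side faces have dimension $\dim G+1$. A face over $G$ lies in a face over $G'$ exactly when $G \subseteq G'$ and either the two are of the same kind or the second is a side face.

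\begin{claim}
    $\F_0^{d-3}(P_1) \cong \F_0^{d-3}(P_2)$ and $\F_2^{d-1}(P_1) \cong \F_2^{d-1}(P_2)$.
\end{claim}

\begin{proof}
    Faces of dimension at most $d-3$ lie over proper faces of $K$, where the description above does not depend on $j$. Faces of dimension at least 2 exclude the exceptional vertex, so the symmetry of $K$ exchanging $x_1$ and $x_2$ carries their description for $j=1$ to that for $j=2$.
\end{proof}

\begin{claim}
    $\F(P_1) \not\cong \F(P_2)$.
\end{claim}

\begin{proof}
    Each vertex of $P_j$ lies over a vertex of $K$, and hence in exactly $2^{d-2}$ side facets. There are three other facets, over $K$, $K_j^+$, and $K_j^-$. They have a common vertex exactly when $e_1 \in K_j^0$, that is, when $j=2$. So $P_2$ has a vertex in $2^{d-2}+3$ facets and $P_1$ has none.
\end{proof}

Together, the claims give the following.

\begin{theorem}[Hinman {\cite[Theorem 4.4]{hinman25}}]
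    \label{examples}
    In each dimension $d \geq 3$, there are two combinatorially distinct polytopes with isomorphic $(0,d-3)$-skeleta and isomorphic $(2,d-1)$-skeleta.
\end{theorem}

\section{The middle skeleton is exactly what is needed}
\label{s:classification}
We finish with the classification.

\begin{theorem}[Hinman {\cite[Theorem 5.1]{hinman25}}]
    Let $d \geq 4$, and let $0 \leq a_i \leq b_i < d$ for $i=1,\ldots,n$. The isomorphism types of $\F_{a_1}^{b_1}(P),\ldots,\F_{a_n}^{b_n}(P)$ determine that of $\F(P)$ for every $d$-polytope $P$ if and only if $a_i \leq 1$ and $b_i \geq d-2$ for some $i$.
\end{theorem}

\begin{proof}
    If there is such an $i$, then an isomorphism of $(a_i,b_i)$-skeleta restricts to one of $(1,d-2)$-skeleta, and Theorem \ref{main} applies. Otherwise, every $i$ has $a_i \geq 2$ or $b_i \leq d-3$, so none of the $n$ skeleta distinguishes the two polytopes of Theorem \ref{examples}.
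\end{proof}

\end{document}
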